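\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\g}{\mathfrak}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\degt}{\widetilde{\operatorname{deg}}}
\newcommand{\m}{\mathbf m}

\begin{document}

\title{\bf Ladder Diagrams, Higher Projectors and \\ Representations of $U(2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Libine proved that the two-loop ladder diagram defines a
$\g u(2,2)$-equivariant operator on the tensor square of the space
${\cal H}^+$ of harmonic polynomials, and he found its eigenvalues.
We show that this diagram yields, by differentiation, the projector onto
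each irreducible component of the tensor square. We then pass to all tensor
powers. The kernel of every equivariant operator on $({\cal H}^+)^{\otimes k}$
whose image has finite length is a finite linear combination of conformal
Feynman integrals with $\min(k,4)$ loops. For each $k \ge 2$ this number of
loops is the smallest possible. Scalar propagators and their inverses suffice
exactly when the operator commutes with parity.
\end{abstract}

\section{Introduction}

Certain Feynman integrals of massless field theory are kernels of
intertwining operators for the conformal group $U(2,2)$. The basic example
involves the space ${\cal H}^+$ of harmonic polynomials of a quaternionic
variable. Its tensor square decomposes into irreducible components \cite{JV}:
\begin{equation}  \label{decomp}
(\pi^0_l, {\cal H}^+) \otimes (\pi^0_r, {\cal H}^+) \simeq
\bigoplus_{j=0}^{\infty} \rho_{j+1},
\end{equation}
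where $\rho_{j+1}$ is generated by $(z_{11}-z'_{11})^j$. Let $\Pi_j$ be the
projector onto $\rho_{j+1}$. Frenkel and Libine \cite{FL1} proved that the
one-loop diagram is the kernel of $\Pi_0$, and they conjectured a relation
between the kernels of the higher projectors and Feynman integrals.
Libine \cite{L1} then studied the operator $L^{(2)}$ defined by the two-loop
ladder diagram. His main theorem can be written as
\begin{equation}  \label{Libine}
L^{(2)} = \Pi_0 + \sum_{j=1}^{\infty} \frac{(-1)^j}{j(j+1)} \, \Pi_j.
\end{equation}
He extended this result to the box diagrams with any number of loops in
\cite{L2}, and deduced the Minkowski version of the magic identities of
\cite{DHSS} in \cite{L3}. De Mello Koch and Ramgoolam \cite{dMR} identified
$\Pi_0$ with the logarithmic term of the Euclidean one-loop integral.

These results start from a four-point diagram and arrive at an operator, which
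beyond one loop is an infinite combination of projectors. In the opposite
direction, the shadow formalism of conformal field theory (see \cite{SD})
obtains conformal blocks from integrals with generic exponents, followed by
a monodromy projection. Here we ask for the individual projectors using only
the ingredients of \cite{L1}: integer powers of the propagator, integrated
over the cycles $U(2)_r$.

We first separate (\ref{Libine}) into its terms. The kernel of each $\Pi_j$
is obtained from the two-loop ladder integral by an explicit differential
operator (Theorem \ref{two-thm}). The same calculation gives a short proof of
(\ref{Libine}) and a product formula for the generating function of the
eigenvalues found in \cite{L2}.

Our main result (Theorem \ref{main-thm}) covers any number $k \ge 2$ of
factors. Let $X$ be an equivariant operator on $({\cal H}^+)^{\otimes k}$ whose
image has finite length, for example the projector onto an irreducible
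component. Then the kernel of $X$ is a finite linear combination of conformal
$2k$-point integrals with
$$
\min(k,4) \quad \text{loops},
$$
and for each $k$ there is a projector that cannot be obtained with fewer loops.
Solid and dashed edges suffice if and only if $X$ commutes with parity;
otherwise one also needs the usual parity-odd numerator.
As in \cite{L1}, the number of loops means the number of integrated vertices.
The diagrams may have multiple edges and need not be planar.

The upper bound for $k \ge 3$ comes from writing the Bergman inner product of
the matrix ball as a four-loop integral. The lower bound for $k \ge 3$ is
arithmetic. In the relevant range of degrees, each loop contributes at most
one power of a large prime $p$ to the denominators of Taylor coefficients,
whereas the kernel of the first projector has denominators divisible by
$p^{\min(k,4)}$. This way of bounding denominators of integrals is familiar
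from irrationality proofs \cite{B}.

Section \ref{preliminaries} collects notation and known facts.
Section \ref{diagram-section} defines the diagrams and gives a criterion for a
kernel to be a combination of their integrals. Two factors are treated in
Section \ref{two-section}, and three or more in Section \ref{many-section}.
Section \ref{main-section} contains the arithmetic argument and the
main theorem.

\section{Preliminaries}  \label{preliminaries}

\subsection{Complexified Quaternions and the Conformal Group}

Our notation is that of \cite{FL1, L1}. We identify $\HC$ with the complex
$2 \times 2$ matrices and put
$$
N(Z)=\det Z, \qquad U(2)_r = r \cdot U(2), \qquad
\BB D^+ = \{ Z \in \HC ;\: ZZ^*<1 \}.
$$
The holomorphic volume form $dV$ and the orientation of $U(2)_r$ are such that
$$
dT = \frac i{2\pi^3} \frac{dV}{N(T)^2}
$$
is the invariant probability measure on $U(2)_r$. For
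$h = \bigl(\begin{smallmatrix} a' & b' \\ c' & d' \end{smallmatrix}\bigr)
\in SL(2,\HC) \simeq SL(4,\BB C)$ with
$h^{-1} = \bigl(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\bigr)$,
write $\tilde Z = (aZ+b)(cZ+d)^{-1}$. By Lemmas 10 and 61 of \cite{FL1},
\begin{equation}  \label{transform}
N(\tilde Z - \tilde W) = \frac{N(Z-W)}{N(cZ+d) \cdot N(cW+d)}, \qquad
d\tilde V = \frac{dV}{N(cZ+d)^4}.
\end{equation}

\subsection{Harmonic Functions and Kernels of Equivariant Operators}

Differentiating $\phi(Z) \mapsto \phi(\tilde Z)/N(cZ+d)$ gives an action of
$\g{sl}(2,\HC)$ on the space ${\cal H}^+$ of harmonic polynomials. The actions
$\pi^0_l$ and $\pi^0_r$ of $\g{gl}(2,\HC)$ extend it, with the center acting by
scalars. So the notion of an equivariant operator on
$$
{\cal H}_k = ({\cal H}^+)^{\otimes k}
$$
does not depend on which of the two is used in each factor. The inner product
$$
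\langle \phi, \psi \rangle = \int_{U(2)} (\degt \phi) \cdot \overline{\psi} \,dT,
\qquad \degt = 1 + \operatorname{deg},
$$
on ${\cal H}^+$ is $\g{su}(2,2)$-invariant and has reproducing kernel
$N(1-W^*Z)^{-1}$ (Theorems 28 and 34 of \cite{FL1}). Hence ${\cal H}_k$ is an
orthogonal sum of irreducible representations with finite multiplicities.
We say that an equivariant operator has {\em finite length} if its image does.
Such operators are bounded.

Write $Z=(Z_1,\dots,Z_k)$, $W=(W_1,\dots,W_k)$ and $Y_i=Z_i^{-1}$. The
{\em kernel} of a bounded equivariant operator $X$ on ${\cal H}_k$ is
$$
K_X(Z;W) = X \prod_{i=1}^k N(Z_i-W_i)^{-1},
$$
where $X$ acts in the variables $W$. For any function $K(Z;W)$ we put
$$
\hat K(Y;W) = N(Z_1) \cdots N(Z_k) \cdot K(Z;W).
$$
With $e_Y(W) = \prod_i N(1-Y_iW_i)^{-1}$ we then have
\begin{equation}  \label{kernel}
\hat K_X(Y;W) = \langle X e_Y, e_{W^*} \rangle,
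\end{equation}
which is holomorphic on $(\BB D^+)^{2k}$. The operator is recovered from its
kernel by
\begin{equation}  \label{recover}
X\phi(W) = \int_{(U(2)_r)^k} \hat K_X(Z^{-1};W) \cdot
(\degt_{Z_1} \cdots \degt_{Z_k} \phi)(Z) \,dZ_1 \cdots dZ_k, \qquad r>1.
\end{equation}
In any of the variables the integral may be replaced by the corresponding
integral over a three-sphere (Subsection 3.3 of \cite{L1}). Thus
(\ref{recover}) is the rule by which \cite{L1, L2} attach operators to diagrams.

By (\ref{transform}) and equivariance, $K=K_X$ is {\em covariant}: for all $h$
near the identity,
\begin{equation}  \label{covariant}
K(\tilde Z; \tilde W) = \prod_{i=1}^k N(cZ_i+d) \, N(cW_i+d) \cdot K(Z;W).
\end{equation}
The {\em parity operator} is
$\Theta\phi(Z_1,\dots,Z_k) = \phi(Z_1^t,\dots,Z_k^t)$, where $t$ denotes the
transpose. It normalizes the action of $\g{sl}(2,\HC)$, and
\begin{equation}  \label{parity}
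K_{\Theta X \Theta}(Z;W) = K_X(Z^t;W^t).
\end{equation}

From now on all $Y_i$ and $W_i$ are small. The functions of an auxiliary
variable that we pair or integrate over $\BB D^+$ are then holomorphic on a
large ball, and identities proved for polynomials extend to them by Taylor
expansion.

\subsection{Characters of $U(2)$ and Measures on $\BB D^+$}

For a pair of integers $\m=(m_1,m_2)$ with $m_1 \ge m_2$ and a matrix $U$ with
eigenvalues $x,y$, let
$$
\chi_{\m}(U) = \frac{x^{m_1+1}y^{m_2} - x^{m_2}y^{m_1+1}}{x-y}, \qquad
d_{\m}=m_1-m_2+1, \qquad \chi_q = \chi_{(q,0)}.
$$
The component of a polynomial $f$ in the span of the matrix coefficients of
type $\m$ is
\begin{equation}  \label{Schur}
f_{\m}(U) = \int_{U(2)_r} f(T) \cdot d_{\m} \chi_{\m}(T^{-1}U) \,dT.
\end{equation}
It vanishes if $m_2<0$. For $m_2 \ge 0$ put
$(\nu)_{\m} = (\nu)_{m_1} (\nu-1)_{m_2}$, a product of rising factorials.

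For $\nu>3$, let $\sigma_{\nu}$ be the probability measure on $\BB D^+$ with
density proportional to $N(1-TT^*)^{\nu-4}$. We use the following well-known
coordinates on $\BB D^+$ (cf. \cite{DKW}).

\begin{lem}  \label{coordinates}
For $\gamma_1,\dots,\gamma_4$ in the unit disc, put $x_i=|\gamma_i|^2$ and
$\delta_i=\sqrt{1-x_i}$. Then
$$
T = \begin{pmatrix} \gamma_1 & \delta_1\gamma_2 \\
\delta_1\gamma_3 & \delta_2\delta_3\gamma_4 - \bar\gamma_1\gamma_2\gamma_3
\end{pmatrix}
$$
is a bijection onto $\BB D^+$. Under $\sigma_{\nu}$ the $\gamma_i$ are
independent and rotation invariant, and $x_i$ has density
$n_i(1-x_i)^{n_i-1}$, where $(n_1,n_2,n_3,n_4)=(\nu-1,\nu-2,\nu-2,\nu-3)$.
\end{lem}

\begin{proof}
We have $N(T) = \delta_2\delta_3\gamma_1\gamma_4 - \gamma_2\gamma_3$, and hence
$$
N(1-TT^*) = 1 - \tr(TT^*) + |N(T)|^2 = \prod_{i=1}^4 (1-x_i).
$$
The image is connected, contains $0$ and avoids the zeros of this function,
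so it lies in $\BB D^+$. Conversely, the first row and column of
$T \in \BB D^+$ determine $\gamma_1,\gamma_2,\gamma_3$ in the unit disc.
The last entry determines $\gamma_4$, and the identity gives $|\gamma_4|<1$.
The Jacobian matrix is block triangular, with determinant
$(1-x_1)^2(1-x_2)(1-x_3)$.
\end{proof}

In particular, $\sigma_{\nu}$ has a weak limit $\sigma_3$ as $\nu \to 3$,
described in the same way with $x_4=1$. For $\nu \ge 3$ we define a bilinear
pairing and an operator on polynomials:
$$
(f,g)_{\nu} = \int f(T) \cdot g(T^*) \,d\sigma_{\nu}(T), \qquad
Q_{\nu} f = \sum_{m_2 \ge 0} \frac{(2)_{\m}}{(\nu)_{\m}} \, f_{\m}.
$$
We need two classical formulas of Hua and Faraut--Kor\'anyi \cite{FK}:
\begin{align}
N(1-U)^{-\nu} &= \sum_{m_2 \ge 0} \frac{(\nu)_{\m}}{(2)_{\m}} \, d_{\m}\chi_{\m}(U),
&& \nu \in \BB C, \: U \in \BB D^+,  \label{binomial} \\
(f,g)_{\nu} &= \int_{U(2)_r} Q_{\nu}f(T) \cdot g(T^{-1}) \,dT, && \nu \ge 3.
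\label{FK}
\end{align}
(The case $\nu=3$ of (\ref{FK}) follows from $\nu>3$ by continuity.)
For $\nu=1$, the first formula reads $N(1-U)^{-1} = \sum_{q \ge 0} \chi_q(U)$.

\section{Conformal Diagrams and Their Integrals}  \label{diagram-section}

\subsection{Even and Odd Diagrams}

An {\em $n$-loop diagram} $\Gamma$ has external vertices
$Z_1,\dots,Z_k,W_1,\dots,W_k$ and internal vertices $T_1,\dots,T_n$.
Each pair of distinct vertices $A,B$ carries an integer $e_{AB}$, the number of
solid edges minus the number of dashed edges between them.

A diagram is {\em even} or {\em odd}. For an even diagram we put
$\epsilon_{\Gamma}=1$. An odd diagram has six marked vertices, and
$\epsilon_{\Gamma}$ is the $6 \times 6$ determinant with one row
$$
\bigl( 1, \: a_{11}, \: a_{12}, \: a_{21}, \: a_{22}, \: N(A) \bigr)
$$
for each marked vertex $A$. The {\em weight} of a vertex $A$ is
$\sum_B e_{AB}$, decreased by one if $A$ is marked. We require the external
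vertices to have weight $1$ and the internal vertices to have weight $4$.
The integral of $\Gamma$ is
$$
l_{\Gamma}(Z;W) = \Bigl( \frac i{2\pi^3} \Bigr)^n
\int_{U(2)_{r_1} \times \dots \times U(2)_{r_n}}
\epsilon_{\Gamma} \prod_{\{A,B\}} N(A-B)^{-e_{AB}} \,dV_{T_1} \cdots dV_{T_n},
$$
where $r_1 > \dots > r_n$. Other orderings of the cycles are obtained by
renumbering the vertices. The integrand is a closed form, so the integral does
not depend on the particular radii. Near the origin, $\hat l_{\Gamma}$ is a
holomorphic function divided by a product of factors $N(Y_i-Y_j)$ and
$N(W_i-W_j)$. Identities between such functions are understood away from the
zeros of these factors.

The rows of $\epsilon_{\Gamma}$ are Pl\"ucker coordinates. Under
$A \mapsto \tilde A$ they are transformed by a matrix of determinant one and
divided by $N(cA+d)$. Together with (\ref{transform}) and the condition on the
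weights, this shows that $l_{\Gamma}$ is covariant.

The {\em $n$-loop ladder} is the even diagram with $k=2$ that consists of a
solid path $Z_2,T_1,\dots,T_n,W_2$, solid edges from each $T_s$ to $Z_1$ and to
$W_1$, and $n-1$ dashed edges between $Z_1$ and $W_1$. As in \cite{L1, L2}, its
integral is denoted by $l^{(n)}$ and the corresponding integral operator by
$L^{(n)}$.

\subsection{Reduction to $Z_1=\infty$ and $W_1=0$}

Let $K^{\circ}$ denote the restriction of $\hat K$ to $Y_1=W_1=0$.
A covariant function $K$ is determined by $K^{\circ}$. Indeed, a small
translation moves $W_1$ to $0$, and then a small transformation
$Z \mapsto Z(CZ+1)^{-1}$, which fixes $0$ and replaces $Y_i$ with $Y_i+C$,
moves $Y_1$ to $0$.

Let ${\cal R}_n$ be the ring generated by the entries of
$Z_2,\dots,Z_k$, $W_2,\dots,W_k$, $T_1,\dots,T_n$ and by all $N(A-B)^{-1}$, where
$A \ne B$ are among these variables and $W_1=0$. Put
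$$
{\cal I}_n = \Bigl\{ \int_{U(2)_{r_1} \times \dots \times U(2)_{r_n}}
F \,dT_1 \cdots dT_n ;\: F \in {\cal R}_n \Bigr\}.
$$
These spaces increase with $n$. They are ${\cal R}_0$-modules and are closed
under differentiation.

\begin{prop}  \label{criterion}
Let $X$ be a bounded equivariant operator on ${\cal H}_k$ with
$K_X^{\circ} \in {\cal I}_n$. Then $K_X$ is a finite linear combination of
integrals of $n$-loop diagrams. If $X$ commutes with $\Theta$, the diagrams can
be taken even.
\end{prop}

\begin{proof}
Let $F \in {\cal R}_n$ be an integrand for $K_X^{\circ}$. The function
$K_X^{\circ}$ and the measures $dT_s$ are invariant under the simultaneous
substitution $A \mapsto uAv$ in all variables, where $u,v \in U(2)$. After
averaging, $F$ is invariant too. Thus $F$ is $SO(4)$-invariant and homogeneous
of degree zero. The scalar product of $A$ and $B$ is
$\frac12\bigl(N(A)+N(B)-N(A-B)\bigr)$. By the first fundamental theorem for
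$SO(4)$ \cite{W}, $F$ is therefore a linear combination of terms of degree zero
of two kinds: Laurent monomials in the $N(A-B)$, and such monomials multiplied
by the determinant of four of the variables, regarded as vectors in $\BB C^4$.
If $X$ commutes with $\Theta$, then by (\ref{parity}) we may also average over
transposition, which removes the terms of the second kind.

Take one term and divide it by $\prod_{i \ge 2} N(Z_i) \prod_s N(T_s)^2$.
The result has degree $-(2k-2+4n)$. Its exponents define $e_{AB}$ for
$A,B \ne Z_1$. If there is a determinant, mark its four variables together with
$Z_1$ and $W_1$. Now choose the numbers $e_{Z_1B}$ so that every vertex
$B \ne Z_1$ has the required weight. These required weights add up to
$2k-1+4n$.

For a term of the first kind, the weights of the vertices $B \ne Z_1$ added up
to $2k-2+4n$ before this step, so $\sum_B e_{Z_1B}=1$. For a term of the second
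kind they added up to $(2k-2+4n)+4-5$, so $\sum_B e_{Z_1B}=2$. In both cases
$Z_1$ has weight $1$. We have built a diagram $\Gamma$ for which
$l_{\Gamma}^{\circ}$ is, up to sign, the integral of the given term. Since a
covariant function $K$ is determined by $K^{\circ}$, the proposition follows.
\end{proof}

\section{The Ladder Diagrams and ${\cal H}^+ \otimes {\cal H}^+$}
\label{two-section}

In this section $k=2$, and we abbreviate $Z=Z_2$, $W=W_2$, $U=Z^{-1}W$.
Let $P_j$ be the Legendre polynomials, and let
$D = \sum_{a,b} z_{ab} \, \partial/\partial w_{ab}$.

\begin{thm}  \label{two-thm}
\begin{enumerate}
\item
Define
$$
F_0 = \degt_W \, l^{(2)\circ}, \qquad F_1 = D \, l^{(2)\circ}, \qquad
F_{m+1} = \frac1m \bigl( \degt_W F_0 - DF_m \bigr) \quad (m \ge 1).
$$
Then
$$
K_{\Pi_j}^{\circ} = (2j+1) \sum_{m=0}^j (-1)^{j-m} \binom jm \binom{j+m}m F_m.
$$
The kernel of each $\Pi_j$ is a finite linear combination of integrals of even
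two-loop diagrams.
\item
For $j \ge 1$, the kernel of $\Pi_j$ is not a linear combination of integrals
of diagrams with at most one loop.
\item
For $n \ge 1$, the ladder integral $l^{(n)}$ is the kernel of
$L^{(n)} = \sum_j \mu_j^{(n)} \Pi_j$, where
$$
\sum_{n=1}^{\infty} \mu_j^{(n)} u^{n-1} =
(-1)^j \frac{u(u+1) \cdots (u+j-1)}{(1-u)(2-u) \cdots (j+1-u)}.
$$
The coefficient of $u$ gives (\ref{Libine}).
\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be a bounded equivariant operator on ${\cal H}_2$. The map
$\phi \mapsto X(1 \otimes \phi)(0,\cdot)$ commutes with the substitutions
$W \mapsto uWv$, where $u,v \in U(2)$. So it acts on the harmonic polynomials
of degree $q$ by a scalar $c_q(X)$, and
$K_X^{\circ} = \sum_q c_q(X) \chi_q(U)$.

To find $c_q(\Pi_j)$ we work with polynomials in $z=z_{11}$ and $z'=z'_{11}$.
The Lie algebra contains an element acting on them by
$R = z^2\partial_z + z + z'^2\partial_{z'} + z'$. We apply the linear
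isomorphism
$$
z^a z'^b \mapsto \frac{s^a s'^b}{a! \, b!},
$$
a standard device in the theory of conformal operators (see \cite{BKM}).
It turns $R$ into multiplication by $s+s'$. With $t=s'/(s+s')$, it sends
$(z'-z)^j$ to
$$
\frac1{j!} \sum_{a=0}^j (-1)^a \binom ja^2 s^a s'^{j-a}
= \frac{(s+s')^j}{j!} \, P_j(2t-1).
$$
Hence $(s+s')^q P_j(2t-1)$ corresponds to a vector of $\rho_{j+1}$ for each
$q \ge j$. The monomial $z'^q$ is sent to $(s+s')^q t^q/q!$. We expand $t^q$ in
Legendre polynomials and then set $z=0$, that is, $t=1$. This gives
\begin{equation}  \label{Legendre}
c_q(\Pi_j) = (2j+1) \int_0^1 t^q P_j(2t-1) \,dt, \qquad
K_{\Pi_j}^{\circ} = (2j+1) \int_0^1 \frac{P_j(2t-1) \,dt}{N(1-tU)}.
\end{equation}
On the other hand, (\ref{Schur}) and (\ref{binomial}) give
\begin{equation}  \label{ladder}
l^{(n)\circ} = \int \frac{dT_1 \cdots dT_n}
{N(1-Z^{-1}T_1) \, N(1-T_1^{-1}T_2) \cdots N(1-T_n^{-1}W)}
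= \sum_{q=0}^{\infty} \frac{\chi_q(U)}{(q+1)^n}.
\end{equation}

{\em Part 1.}
On functions of the eigenvalues $x,y$ of $U$, the operator $D$ acts as
$\partial_x+\partial_y$. So $D\chi_q = (q+1)\chi_{q-1}$, with $\chi_{-1}=0$.
Also $\degt_W \chi_q = (q+1)\chi_q$. By induction,
$$
F_m = \sum_{q=0}^{\infty} \frac{\chi_q(U)}{q+m+1}
= \int_0^1 \frac{t^m \,dt}{N(1-tU)}.
$$
The stated formula follows on expanding $P_j(2t-1)$ in powers of $t$ in
(\ref{Legendre}). In particular, $K_{\Pi_j}^{\circ} \in {\cal I}_2$. The operator
$\Theta$ fixes the generators in (\ref{decomp}), so it commutes with $\Pi_j$,
and Proposition \ref{criterion} applies.

{\em Part 2.}
A diagram $\Gamma$ with at most one loop has fewer than six vertices, so it is
even. Put $Z=1$ and $W=\operatorname{diag}(x,y)$. If there are no loops, then
$l_{\Gamma}^{\circ}$ is rational in $x,y$. If there is one loop, it is a rational
function times
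$$
\int \frac{N(T)^s \,dT}{N(1-T)^b \, N(1-T^{-1}W)^c}
= \sum_{m_2 \ge \max(s,0)} \frac{(b)_{\m-(s,s)}}{(2)_{\m-(s,s)}} \,
\frac{(c)_{\m}}{(2)_{\m}} \, d_{\m}\chi_{\m}(W),
$$
with integers $s,b,c$. As a function of $\m$, the ratio $(b)_{\m}/(2)_{\m}$ has
finite support for $b \le 0$, equals $\delta_{m_2,0}/d_{\m}$ for $b=1$, and is a
polynomial for $b \ge 2$. So the sum is rational unless $b=c=1$ and $s=0$.
In that case it equals
\begin{equation}  \label{omega}
\omega(W) = \sum_{q=0}^{\infty} \frac{\chi_q(W)}{q+1}
= \frac{\lambda(x)-\lambda(y)}{x-y}, \qquad \lambda(x) = -\log(1-x).
\end{equation}
Partial fractions in (\ref{Legendre}) show that $K_{\Pi_j}^{\circ}$ differs by a
rational function from
$$
(2j+1) \, \frac{P_j(2/x-1) \lambda(x) - P_j(2/y-1) \lambda(y)}{x-y}.
$$
The functions $1$, $\lambda(x)$, $\lambda(y)$ are linearly independent over
$\BB C(x,y)$. So this expression lies in the $\BB C(x,y)$-span of $1$ and
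$\omega$ only when $P_j$ is constant.

{\em Part 3.}
Let $w_n(t) = (-\log t)^{n-1}/(n-1)!$, and put
$$
\mu_j^{(n)} = \int_0^1 w_n(t) P_j(2t-1) \,dt, \qquad
X = \sum_j \mu_j^{(n)} \Pi_j.
$$
Since $|\mu_j^{(n)}| \le 1$, the operator $X$ is bounded. By (\ref{Legendre})
and the Legendre expansion of $t^q$,
$$
c_q(X) = \int_0^1 w_n(t) \, t^q \,dt = (q+1)^{-n}.
$$
Comparing with (\ref{ladder}), we get $K_X^{\circ} = l^{(n)\circ}$. Hence
$K_X=l^{(n)}$, and $X=L^{(n)}$ by (\ref{recover}). The generating function of
the $\mu_j^{(n)}$ is $\int_0^1 t^{-u} P_j(2t-1) \,dt$. Rodrigues' formula and
$j$ integrations by parts give the stated product.
\end{proof}

\section{Equivariant Operators on $({\cal H}^+)^{\otimes k}$ for $k \ge 3$}
\label{many-section}

\subsection{Reduction to Two Pairings}

Let ${\cal F}$ be the ring of functions $f(T)$ generated over ${\cal R}_0$ by the
entries of $T$ and the $N(1-Y_iT)^{-1}$, $i \ge 2$. Let ${\cal G}$ be the ring
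of functions $g(S)$ generated over ${\cal R}_0$ by the entries of $S$ and the
$N(1-W_iS)^{-1}$, $i \ge 2$. Let $\Pi^{(k)}$ be the orthogonal projector onto
the irreducible component of ${\cal H}_k$ generated by
$1 \otimes \dots \otimes 1$.

\begin{prop}  \label{pairings}
Let $k \ge 3$, and let $X$ be an equivariant operator of finite length on
${\cal H}_k$. Then $K_X^{\circ}$ is a finite sum of pairings $(f,g)_{\nu}$ with
$f \in {\cal F}$, $g \in {\cal G}$ and $\nu \in \{3,4\}$. Moreover,
\begin{equation}  \label{first}
\hat K_{\Pi^{(k)}}(Y;W) =
\int \frac{d\sigma_k(T)}{\prod_{i=1}^k N(1-Y_iT) \, N(1-W_iT^*)}.
\end{equation}
\end{prop}

\begin{proof}
We use the usual realization of the components by differential operators
restricted to the diagonal (cf. \cite{JV}). Write
$\g{sl}(2,\HC) = \g p^- \oplus \g k \oplus \g p^+$, where $\g p^-$ generates the
translations, $\g k$ is block diagonal and $\g p^+$ raises the degree.
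Let ${\cal H}_k^0$ be the subspace of translation invariant elements.
By unitarity, ${\cal H}_k = {\cal H}_k^0 \oplus \g p^+ {\cal H}_k$. So an
equivariant operator is determined by its restriction to ${\cal H}_k^0$.

The restriction of $X$ commutes with $\g k$ and has finite rank. It is
therefore a finite sum of operators $\eta_2^*\eta_1$, where
$\eta_1,\eta_2 : {\cal H}_k \to V$ are $\g k$-maps that vanish on
$\g p^+{\cal H}_k$, and $V$ is an irreducible $\g k$-module occurring in some
degree $d$. It is enough to treat one such term.

As a representation of $SU(2) \times SU(2)$, the module $V$ has spins
$l,l' \in \frac d2 - \BB Z_{\ge 0}$. Thus $\nu = k+d-l-l'$ is an integer, and
$\nu \ge k \ge 3$. Let $\tau_l$ be the $2l$-th symmetric power of the standard
representation of $GL(2,\BB C)$, written in an orthonormal basis. We identify
$V$ with $\BB C^{(2l+1) \times (2l'+1)}$ and let $\g{sl}(2,\HC)$ act on $V$-valued
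polynomials by differentiating
$$
F(T) \mapsto N(cT+d)^{-\nu} \, \tau_l(cT+d)^{-1} \cdot F(\tilde T) \cdot
\tau_{l'}(a'-Tc')^{-1}.
$$
This is the polynomial part of the module coinduced from the
$(\g k \oplus \g p^+)$-module $V$. By Frobenius reciprocity the maps
$$
\Phi_i\phi(T) = \eta_i \bigl( \phi(Z_1+T,\dots,Z_k+T) \bigr), \qquad i=1,2,
$$
are equivariant. Each of them applies a differential operator with constant
coefficients and then sets $Z_1 = \dots = Z_k = T$.

Consider the Hermitian form
$$
[F,G] = \int \tr \bigl( G(T)^* \cdot \tau_l(1-T^*T) \cdot F(T) \cdot
\tau_{l'}(1-TT^*) \bigr) \,d\sigma_{\nu}(T).
$$
For $h \in SU(2,2)$ we have
\begin{align*}
1-T^*T &= (cT+d)^* \, (1-\tilde T^*\tilde T) \, (cT+d), \\
1-TT^* &= (a'-Tc') \, (1-\tilde T\tilde T^*) \, (a'-Tc')^*.
\end{align*}
These identities and (\ref{transform}) show that the form is
$\g{su}(2,2)$-invariant for all real $\nu>3$, and hence also for $\nu=3$.
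The matrix $T$ is not unitary for $\sigma_{\nu}$-almost all $T$. So, by Schur's
lemma, the form restricts on constants to $\kappa$ times the inner product of
$V$, with $\kappa>0$.

Define an equivariant operator $X'$ by
$\langle X'\phi, \psi \rangle = \kappa^{-1} [\Phi_1\phi, \Phi_2\psi]$.
For $\phi \in {\cal H}_k^0$, the polynomial $\Phi_i\phi$ is the constant
$\eta_i\phi$. Thus $X'$ restricts to $\eta_2^*\eta_1$ on ${\cal H}_k^0$.
By (\ref{kernel}),
$$
\hat K_{X'}(Y;W) = \kappa^{-1} [\Phi_1 e_Y, \Phi_2 e_{W^*}].
$$
When $\eta_1=\eta_2$ is evaluation at the origin, this is (\ref{first}).

In general, put $Y_1=W_1=0$. The entries of $\Phi_1e_Y$ then lie in ${\cal F}$.
The complex conjugates of the entries of $\Phi_2e_{W^*}$ are elements of
${\cal G}$ evaluated at $S=T^*$. The remaining factors in the integrand are
polynomials in $T$ and $T^*$. If $\nu \ge 4$, so is the density of
$\sigma_{\nu}$ with respect to $\sigma_4$. Expanding these polynomials finishes
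the proof.
\end{proof}

\subsection{The Pairings as Three-Loop and Four-Loop Integrals}

The function $\omega$ of (\ref{omega}) is a one-loop integral. By
(\ref{ladder}), for $T \in U(2)_r$ and $\|T'\| < r' < r$,
\begin{equation}  \label{one-loop}
\omega(T^{-1}T') = \int_{U(2)_{r'}} \frac{dS}{N(1-T^{-1}S) \, N(1-S^{-1}T')}.
\end{equation}
The main point of this section is that $Q_3$ and $Q_4$ are convolutions with
rational multiples of $\omega$ and $\omega^2$.

\begin{prop}  \label{Omega-prop}
Let
$$
\Omega_3(U) = -\frac{2\tr(1-U)}{N(U) \, N(1-U)} \, \omega(U), \qquad
\Omega_4(U) = 6 \, \frac{(\tr U)^2 - 4N(U)}{N(U)^2} \, \omega(U)^2.
$$
For $\nu=3,4$, every polynomial $f$ and every invertible $T'$ with $\|T'\|<r$,
$$
Q_{\nu}f(T') = \int_{U(2)_r} f(T) \cdot \Omega_{\nu}(T^{-1}T') \,dT.
$$
\end{prop}

\begin{proof}
The function $N(U)^2\Omega_{\nu}(U)$ is holomorphic on $\BB D^+$ and invariant
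under conjugation. So $\Omega_{\nu}$ has a convergent expansion in characters.
The coefficient of $\chi_{\m}$ is the coefficient of $x^ay^b$ in
$(x-y)\Omega_{\nu}$, where $a=m_1+1$ and $b=m_2$. By (\ref{Schur}), the
characters with $m_2<0$ contribute nothing. For $a>b \ge 0$ we must obtain
\begin{equation}  \label{wanted}
d_{\m}\frac{(2)_{\m}}{(3)_{\m}} = \frac{2(a-b)}{(a+1)(b+1)}, \qquad
d_{\m}\frac{(2)_{\m}}{(4)_{\m}} = \frac{12(a-b)}{(a+1)(a+2)(b+1)(b+2)}.
\end{equation}
Now
\begin{align*}
(x-y)\Omega_3 &= \frac2{xy} \Bigl( \frac1{1-x} + \frac1{1-y} \Bigr)
\bigl( \lambda(y)-\lambda(x) \bigr), \\
(x-y)\Omega_4 &= \frac{6(x-y)}{x^2y^2} \bigl( \lambda(x)-\lambda(y) \bigr)^2.
\end{align*}
The terms containing $\lambda(x)/(1-x)$, $\lambda(y)/(1-y)$, $\lambda(x)^2$ or
$\lambda(y)^2$ produce only monomials with a negative exponent. The other terms
give the coefficients
$$
\frac2{b+1} - \frac2{a+1} \qquad \text{and} \qquad
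\frac{12}{(a+2)(b+1)} - \frac{12}{(a+1)(b+2)},
$$
which are equal to (\ref{wanted}).
\end{proof}

\begin{cor}  \label{loops}
If $f \in {\cal F}$ and $g \in {\cal G}$, then $(f,g)_3 \in {\cal I}_3$ and
$(f,g)_4 \in {\cal I}_4$.
\end{cor}

\begin{proof}
By (\ref{FK}) and Proposition \ref{Omega-prop},
$$
(f,g)_{\nu} = \iint f(T_1) \cdot \Omega_{\nu}(T_1^{-1}T_{\nu}) \cdot
g(T_{\nu}^{-1}) \,dT_1 \,dT_{\nu}.
$$
Replace each of the $\nu-2$ factors $\omega$ by the integral (\ref{one-loop}),
using the variables $T_s$ with $1<s<\nu$. The resulting integrand belongs to
${\cal R}_{\nu}$.
\end{proof}

\subsection{The Case of Three Factors}

When $k=3$, an integration by parts saves one loop.

\begin{lem}  \label{deRham}
Let ${\cal A}$ be the ring generated by the entries of $U \in \HC$, $N(U)^{-1}$
and $N(1-U)^{-1}$. Every $g \in {\cal A}$ is the sum of the divergence of a
vector field with coefficients in ${\cal A}$ and a linear combination of
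$$
N(U)^{-2}, \qquad N(1-U)^{-2}, \qquad N(U)^{-2} N(1-U)^{-2}.
$$
\end{lem}

\begin{proof}
Conjugation gives a locally finite action of $\g{sl}(2,\BB C)$ on ${\cal A}$ by
linear vector fields of divergence zero. The nontrivial isotypic components
therefore consist of divergences, and we may assume that $g$ is invariant.
As a function of the eigenvalues $x,y$, it is then a symmetric element of
$A \otimes A$, where $A = \BB C[x,x^{-1},(1-x)^{-1}]$.

Put $\delta=x-y$. For $b \in A \otimes A$, let
$\nabla b = \partial_x \bigl( b(x,y) \bigr) + \partial_y \bigl( b(y,x) \bigr)$.
Any $a \in A \otimes A$ can be written as $a_0+a_1x$ with $a_0,a_1$ symmetric.
The vector field $U \mapsto a_0 \cdot 1 + a_1U$ has divergence
$$
(\partial_x+\partial_y)a_0 + (x\partial_x+y\partial_y+4)a_1
= \delta^{-2} \, \nabla(\delta^2a).
$$
So, after subtracting a combination of the three given functions, we have to
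solve $\delta^2g = \nabla b$ with $b$ divisible by $\delta^2$.

The quotient $E = A/\partial_xA$ has a basis $e_0,e_1$ formed by the classes of
$1/x$ and $1/(x-1)$. Taking residues, we find that the three functions,
multiplied by $\delta^2$, have classes
$$
-2\,e_0 \otimes e_0, \qquad -2\,e_1 \otimes e_1, \qquad
-2\,(e_0-e_1) \otimes (e_0-e_1)
$$
in $E \otimes E$. These span the symmetric tensors. We may thus assume that
$\delta^2g$ has class zero. By symmetry, $\delta^2g = \nabla b$ for some
$b \in A \otimes A$.

If $c$ is antisymmetric, then $\nabla(\partial_yc)=0$. Adding to $b$ the
function $\partial_yc$ with $c = \frac12 \delta \cdot (b(x,x)+b(y,y))$, we
arrange that $b=\delta b_1$. On the diagonal $x=y$ the equation
$\delta^2g = \nabla b$ now reads $0=2b_1(x,x)$. Hence $\delta^2$ divides $b$.
\end{proof}

\begin{prop}  \label{three}
If $k=3$, then $(f,g)_4 \in {\cal I}_3$ for all $f \in {\cal F}$ and
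$g \in {\cal G}$.
\end{prop}

\begin{proof}
The affine substitution $S = W_2^{-1} + (W_3^{-1}-W_2^{-1})U$ is invertible over
${\cal R}_0$ and identifies ${\cal G}$ with ${\cal R}_0 \otimes {\cal A}$.
By Lemma \ref{deRham} it suffices to consider two kinds of functions $g$:
$$
g = \frac{\partial g_1}{\partial s_{ab}} \quad (g_1 \in {\cal G})
\qquad \text{and} \qquad
g = \frac1{N(1-W_iS)^2 \, N(1-W_jS)^2} \quad (1 \le i<j \le 3).
$$
Recall that $W_1=0$.

Consider the first kind. By Lemma \ref{coordinates}, the normalizing constant
of $\sigma_{\nu}$ is proportional to $(\nu-1)(\nu-2)^2(\nu-3)$. For $\nu>4$ we
integrate by parts in the antiholomorphic variables and get
$$
(f,g)_{\nu} = -\frac{(\nu-1)(\nu-2)}{\nu-3} \int f(T) \, g_1(T^*) \,
\frac{\partial N(1-TS)}{\partial s_{ab}} \Big|_{S=T^*} \,d\sigma_{\nu-1}(T).
$$
Letting $\nu \to 4$, we express $(f,g)_4$ as a finite sum of pairings
$(f',g')_3$ with $f' \in {\cal F}$ and $g' \in {\cal G}$. These lie in
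${\cal I}_3$ by Corollary \ref{loops}.

For the second kind, let ${\cal P}_{\nu}$ be the space of polynomials with the
action obtained from $f(T) \mapsto f(\tilde T)/N(cT+d)^{\nu}$. The spaces
${\cal P}_2$ and ${\cal P}_4$ have invariant inner products, given by $dT$ on
$U(2)$ and by $\sigma_4$. By (\ref{binomial}) and (\ref{FK}), their
reproducing kernels are $N(1-W^*T)^{-\nu}$. The multiplication map
$M : {\cal P}_2 \otimes {\cal P}_2 \to {\cal P}_4$ is equivariant and preserves
the degree. Therefore its adjoint
$$
M^*f(W,W') = \bigl( f, \: N(1-WS)^{-2} N(1-W'S)^{-2} \bigr)_4
$$
commutes with translations. By (\ref{FK}), $M^*f(0,W') = Q_4f(W')$. Hence
$$
(f,g)_4 = M^*f(W_i,W_j) = Q_4 \bigl[ f(W_i+\cdot) \bigr] (W_j-W_i).
$$
Proposition \ref{Omega-prop} and (\ref{one-loop}) turn the right side into an
integral over three variables $T_1,T_2,T_3$. Replace each $T_s$ by $T_s-W_i$.
The integrand now belongs to ${\cal R}_3$, and the cycles are $W_i+U(2)_{r_s}$.
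Since $W_i$ is small, they can be moved back to $U(2)_{r_s}$ without meeting a
singularity.
\end{proof}

\section{The Exact Number of Loops}  \label{main-section}

For a prime $p$, let $v_p$ denote the $p$-adic valuation on $\BB Q$.
Taylor coefficients below are taken at the origin, with respect to the matrix
entries of the $Y_i$ and $W_i$.

\begin{lem}  \label{denominators}
Suppose that $K_X$ is a finite linear combination of integrals of diagrams with
at most $n$ loops. Then, for all sufficiently large primes $p$, every rational
Taylor coefficient $c$ of $\hat K_X$ of degree at most $8p$ satisfies
$v_p(c) \ge -n$.
\end{lem}

\begin{proof}
Write $K_X = \sum c_{\Gamma} l_{\Gamma}$. Let $\Delta$ be a product of powers of
the $N(Y_i-Y_j)$ and $N(W_i-W_j)$ that clears these factors from all
denominators. With respect to $dT_1 \cdots dT_n$, the integrand of
$\Delta \hat l_{\Gamma}$ is the product of a fixed polynomial with integer
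coefficients in the entries of $Y_i$, $W_i$, $T_s$, $T_s^{-1}$ and of integer
powers of
$$
N(1-Y_iW_j), \qquad N(1-Y_iT_s), \qquad N(1-T_s^{-1}T_{s'}) \quad (s<s'),
\qquad N(1-T_s^{-1}W_j).
$$
Expand each of these powers in homogeneous terms in its matrix argument.
All coefficients are integers.

Orient the edges according to the order $Z,T_1,\dots,T_n,W$, and consider a
product of such terms that has degree $d$ in $(Y,W)$. The orders of the terms
on the edges leaving the $Z_i$ add up to at most $d$. The measure is invariant
under $T_s \mapsto e^{i\theta}T_s$. So the integral vanishes unless, at every
$T_s$, the total outgoing order and the total incoming order differ by at most
a constant depending on $\Gamma$. By induction on $s$, all orders are $O(d+1)$.
Thus each Taylor coefficient of $\Delta \hat l_{\Gamma}$ of degree $d$ is a
finite integer combination of products of at most $n$ integrals over $U(2)$.
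Each of these is the integral of a monomial of degree $O(d+1)$ in the entries
of $T$ and $T^{-1}$.

Writing $T = e^{i\theta} \bigl(\begin{smallmatrix} \alpha & \beta \\
-\bar\beta & \bar\alpha \end{smallmatrix}\bigr)$, we see that such an integral
is zero or
$$
\pm \int_0^1 t^a(1-t)^b \,dt, \qquad a+b = O(d+1).
$$
Its denominator divides the least common multiple of $1,\dots,a+b+1$.
If $d \le 8p + \deg\Delta$ and $p$ is large, then $a+b+1<p^2$, and the integral
has valuation at least $-1$. So the coefficients of $\Delta \hat l_{\Gamma}$ in
these degrees are rational and have valuation at least $-n$.

Choose a $\BB Q$-linear projection $\BB C \to \BB Q$ and apply it to the Taylor
coefficients on both sides of
$\Delta \hat K_X = \sum c_{\Gamma} \Delta \hat l_{\Gamma}$. This makes the
$c_{\Gamma}$ rational and does not change the rational coefficients of
$\hat K_X$. For large $p$ we then have $v_p(c_{\Gamma}) \ge 0$. The polynomial
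$\Delta$ is homogeneous and primitive, so Gauss's lemma lets us cancel it in
each degree.
\end{proof}

\begin{thm}  \label{main-thm}
Let $k \ge 2$.
\begin{enumerate}
\item
The kernel of every equivariant operator $X$ of finite length on
$({\cal H}^+)^{\otimes k}$ is a finite linear combination of integrals of
diagrams with $\min(k,4)$ loops.
\item
If $X$ commutes with $\Theta$, these diagrams can be taken even. If it does
not, then $K_X$ is not a linear combination of integrals of even diagrams with
any number of loops.
\item
The number $\min(k,4)$ is optimal. Diagrams with fewer loops do not suffice for
$\Pi_1$ when $k=2$, nor for $\Pi^{(k)}$ when $k \ge 3$.
\end{enumerate}
\end{thm}

\begin{proof}
For $k=2$, the operators of finite length are the finite linear combinations
of the $\Pi_j$, and everything follows from Theorem \ref{two-thm}.

Let $k \ge 3$. By Proposition \ref{pairings}, Corollary \ref{loops} and
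Proposition \ref{three}, we have $K_X^{\circ} \in {\cal I}_{\min(k,4)}$.
Proposition \ref{criterion} gives Part 1 and the first half of Part 2.
Transposition preserves $N$ and the measures $dT_s$. So the integral of an even
diagram is unchanged when all its arguments are transposed, and (\ref{parity})
gives the second half.

It remains to prove Part 3 for $k \ge 3$. If $E_{ba}$ is a matrix unit, then
$N(1-yE_{ba}T) = 1-y\,t_{ab}$. In (\ref{first}), take $\min(k,4)$ of the $Y_i$
proportional to distinct matrix units and the others equal to zero, and do the
same for the $W_i$. This shows that, for each prime $p$, the number
$$
c_p = \begin{cases}
\int |t_{11}t_{12}t_{21}|^{2(p-1)} \,d\sigma_3 & \text{if $k=3$,} \\[3pt]
\int |t_{11}t_{12}t_{21}t_{22}|^{2(p-1)} \,d\sigma_k & \text{if $k \ge 4$}
\end{cases}
$$
is a Taylor coefficient of $\hat K_{\Pi^{(k)}}$ of degree less than $8p$.
By Lemma \ref{denominators}, it is enough to show that $c_p$ is rational and
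that $v_p(c_p) = -\min(k,4)$ for all large $p$.

We compute $c_p$ with Lemma \ref{coordinates}. Let
$B(a,b) = (a-1)!\,(b-1)!/(a+b-1)!$. For $a+b \le p^2$ we have
$v_p(B(a,b)) \ge -1$. Equality holds if $a=p$, because
$$
B(p,b) = \frac{(p-1)!}{b(b+1) \cdots (b+p-1)}.
$$
For $k=3$ we find $c_p = 2B(p,2p)/p^2$, so $v_p(c_p)=-3$.

For $k \ge 4$, expand $t_{22}^{p-1}$ by the binomial theorem. The cross terms
in $|t_{22}^{p-1}|^2$ vanish on averaging over the argument of $\gamma_4$, and we
obtain
\begin{multline*}
c_p = (k-1)(k-2)^2(k-3) \sum_{s=0}^{p-1} \binom{p-1}s^2 B(p+s,\,2p+k-3) \\
\cdot B(p+s,\,p-s+k-3)^2 \cdot B(p-s,\,k-3).
\end{multline*}
For large $p$ the factor in front is prime to $p$, and the term $s=0$ has
valuation exactly $-4$. If $1 \le s \le k-4$, then
$$
B(p+s,\,2p+k-3) = \frac{(p+s-1)! \, (2p+k-4)!}{(3p+s+k-4)!}
$$
has valuation $1+2-3=0$. If $s>k-4$, then $B(p-s,\,k-3)$ involves only
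factorials of numbers less than $p$, so it has valuation $0$. Thus every term
with $s \ge 1$ has valuation at least $-3$, and $v_p(c_p)=-4$.
\end{proof}

\begin{rem}
The finite length hypothesis cannot be dropped, even for $k=2$.
By (\ref{ladder}), $\hat l^{(n)}$ has a Taylor coefficient $p^{-n}$ in degree
$2(p-1)$. So, by Lemma \ref{denominators}, the kernel of $L^{(n)}$ cannot be
written with fewer than $n$ loops.

Odd diagrams are needed for every $k \ge 3$. The $3 \times 3$ determinant whose
$i$-th row is $\bigl(1, (Z_i)_{11}, (Z_i)_{12}\bigr)$ belongs to
${\cal H}_k^0$. It generates a component whose lowest $\g k$-type has spins $1$
and $0$. Since $\Theta$ exchanges the two spins, it does not commute with the
projector onto this component.
\end{rem}

\end{document}
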